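\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Rem}[thm]{Remark}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\per}{per}
\newcommand{\bZ}{\mathbb{Z}}

\begin{document}

\title{Relative Brauer groups of genus 1 curves via Abel's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciperiani and Krashen proved that a genus $1$ curve with no rational point
has a nonzero relative Brauer group over the function field of its
Jacobian. We give a short proof of this theorem, over an arbitrary field,
by applying Abel's theorem to a function of two variables, once in each
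variable. We also recover their results on the elementary obstruction and
on infinite relative Brauer groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a field $k$, and let $X$ be a principal
homogeneous space for $E$. The relative Brauer group $\Br(X/k)$ consists of
the classes in $\Br(k)$ which become trivial over the function field
$k(X)$. It vanishes when $X$ has a rational point. The converse fails, for
instance because there are curves without points over fields whose whole
Brauer group is zero. Ciperiani and Krashen showed that a single extension
of the ground field repairs this:

\begin{thm*}[{\cite[Theorem 4.9]{CK}}]
If $X(k) = \emptyset$, then $\Br\big(X_{k(E)}/k(E)\big) \neq 0$.
\end{thm*}

The proof in \cite{CK} passes through the Brauer group of $E$. It
constructs an isomorphism between $H^1(k,E)$ and the group of classes in
$\Br(E)$ which are trivial at the origin \cite[Lemma 3.2]{CK}, and uses the
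injectivity of $\Br(E) \to \Br(k(E))$ to obtain a nonzero class over
$k(E)$. That $X$ splits this class is deduced from a comparison of three
descriptions of the Tate pairing \cite[Theorem 3.5]{CK}, which relies on
work of Lichtenbaum \cite{Lich}. Concise accounts of the isomorphism and of
the pairing may now be found in \cite[\S 6.1]{Fisher} and
\cite[\S 2.1]{AA} respectively. One can avoid the pairing by using the
compatibility of the isomorphism with the base change $k(X)/k$, but one is
still left with lifting a class from $H^1(k,E)$, normalizing the lift, and
showing that it survives over $k(E)$. In characteristic $0$, Gao \cite{Gao}
approaches the same class through the Picard stack of $X$, and determines
its index by means of the Fourier--Mukai transform.

In this paper we go in the opposite direction, from the relative Brauer
group to the Weil--Ch\^atelet group, where there is no lift to choose. A
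class in the relative Brauer group is given by a $1$-cocycle of functions
on $E \times X$, modulo functions on $E$. To each function we attach the
sum of the points of $E$ over which it has a whole fiber of zeros or poles.
One application of Abel's theorem produces a cocycle of functions, and a
second shows that the attached points form the cocycle defining $X$. Apart
from this we need only the usual description of a relative Brauer group by
Hilbert's Theorem~90. The group $\Br(E)$ does not appear, and we use no
pairing, Picard scheme, ramification map or spectral sequence, and no
cohomology of the group of divisors.

The ingredients are not new. Lemma~\ref{relbr} is standard, and is recalled
in \cite[\S 2]{CK}. Our functions $f_\sigma$ are the functions
$f_{p,\sigma}$ used for computations in \cite[\S 5.1]{CK}, with $p$ the
generic point of $E$. Recording vertical zeros and poles is Gauss's notion
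of content, and reading a divisor on a product of curves in both
directions is the classical transposition of correspondences, an idea which
is also behind the arguments of Lichtenbaum and Gao. Our map is modeled on
the familiar map $\Br(E) \to H^1(k,E)$, although we never need to compare
the two. Our contribution is the direct calculation in
Lemma~\ref{cocycle}, and the observation that it suffices for the theorem.

The paper is organized as follows. Section~\ref{main section} contains the
whole proof. In section~\ref{applications} we deduce two further results of
\cite{CK}: the elementary obstruction of $X$ is nontrivial over $k(E)$, and
the relative Brauer group is infinite over a suitable extension of $k$. The
second of these uses a specialization lemma, which is proved in the
appendix.

\subsection{Definitions and notation} \label{notation}

The field $k$ is arbitrary, and we set $K = k(E)$. One may also define
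$\Br(X/k)$ as the kernel of $\Br(k) \to \Br(X)$. As in \cite{CK} we use the
two definitions interchangeably, the map $\Br(X) \to \Br(k(X))$ being
injective for a smooth curve \cite[III.2.22]{Milne}.

We write $y + p$ for the translate of a point $y$ of $X$ by a point $p$ of
$E$, and $y' - y$ for the point of $E$ which carries $y$ to $y'$. Since $X$
is smooth, we may fix a finite Galois extension $L/k$, with group $G$, and
a point $x \in X(L)$. The class of $X$ is the element
\[ \gamma \in H^1(G, E(L)) \subset H^1(k,E) \]
given by the cocycle $\sigma \mapsto \sigma x - x$, and its order is the
period $\per(X)$. If $\sigma x - x = \sigma b - b$ for some $b \in E(L)$
and all $\sigma$, then $x + (-b)$ is fixed by $G$. Hence
$X(k) = \emptyset$ implies $\gamma \neq 0$.

We write $[p]$ for the divisor of a rational point $p$ on a curve. By
\emph{Abel's theorem} we mean the following description of the group law
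\cite[Theorem 2.1.2]{KM}: for any field $F \supset k$, the map
$p \mapsto [p] - [0]$ is an isomorphism from $E(F)$ onto the group of
divisor classes of degree $0$ on $E_F$. Sending a divisor $D$ to the point
corresponding to $D - (\deg D)[0]$ therefore defines the sum homomorphism
\[ s : \Div(E_F) \to E(F), \qquad s([p]) = p. \]
It commutes with field extensions and with Galois actions, and a divisor is
principal if and only if its degree and its sum are both $0$.

\section{The relative Brauer group and the map $\lambda$}
\label{main section}

Since $\gamma \neq 0$ when $X(k) = \emptyset$, the theorem of the
introduction is contained in the following statement.

\begin{thm} \label{main}
There is a homomorphism
\[ \lambda_* : \Br(X_K/K) \to H^1(G, E(L)) \]
whose image contains $\gamma$. It vanishes on the classes coming from
$\Br(X/k)$.
\end{thm}

Let $S$ be the smooth surface $E_L \times_L X_L$ and let $M$ be its
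function field, with $G$ acting through $L$. The generic fibers of the two
projections of $S$ are the curves $X_{L(E)}$ and $E_{L(X)}$, and both have
function field $M$. The prime divisors of $S$ which do not meet $X_{L(E)}$
are the fibers $P \times X$, where $P$ is a closed point of $E_L$. For
$f \in M^*$ we set
\[ v(f) = \sum_P \ord_{P \times X}(f)\, P \in \Div(E_L),
   \qquad \lambda(f) = s(v(f)) \in E(L). \]
Both maps are $G$-equivariant homomorphisms. If $f \in L(E)^*$, then $v(f)$
is the divisor of $f$ on $E_L$, so $\lambda(f) = 0$. We thus have a map of
$G$-modules
\[ \lambda : M^*/L(E)^* \to E(L). \]
We will obtain the theorem from two lemmas about this map and its source.

\begin{Lem} \label{relbr}
There are isomorphisms, compatible with extension of scalars from $k$
to~$K$,
\[ H^1\big(G, L(X)^*/L^*\big) \cong \Br(X/k), \qquad
   H^1\big(G, M^*/L(E)^*\big) \cong \Br(X_K/K). \]
\end{Lem}

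\begin{proof}
By Hilbert's Theorem~90 we have $H^1(G, L(X)^*) = 0$, so the sequence
\[ 0 \to H^1\big(G, L(X)^*/L^*\big) \to H^2(G, L^*) \to H^2(G, L(X)^*) \]
is exact. By the theory of crossed products \cite[\S 4.4]{GS}, the last map
is the restriction of $\Br(k) \to \Br(k(X))$ to the classes split by $L$.
A class which is trivial on $X$ is split by $L$, as we see by pulling back
to the point $x$. The kernel is therefore $\Br(X/k)$. The second
isomorphism is the same construction for the curve $X_K$ and the extension
$L(E)/K$, which is again Galois with group $G$.
\end{proof}

\begin{Lem} \label{cocycle}
There is a $1$-cocycle $\sigma \mapsto f_\sigma$ of $G$ with values in
$M^*/L(E)^*$ such that $\lambda(f_\sigma) = \sigma x - x$.
\end{Lem}

\begin{proof}
Let $\eta \in E(k(E))$ and $\xi \in X(k(X))$ be the generic points. On the
curve $X_{L(E)}$ put $D = [x + \eta] - [x]$. Since $G$ fixes $\eta$,
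\[ \sigma D - D = [\sigma x + \eta] - [x + \eta] - [\sigma x] + [x]. \]
If we identify this curve with $E_{L(E)}$ by $y \mapsto y - x$, the right
side has degree $0$ and sum $0$. By Abel's theorem it is the divisor of a
function $f_\sigma \in M^*$. The divisors $\sigma D - D$ form a cocycle,
and a function is determined modulo $L(E)^*$ by its divisor on $X_{L(E)}$.
Hence the $f_\sigma$ form a cocycle in $M^*/L(E)^*$.

We now read $f_\sigma$ in the other variable. For $z \in X(L)$, the closure
in $S$ of the point $z + \eta$ is the curve
\[ \Gamma_z = \{(p, z+p) : p \in E\} = \{(y - z, y) : y \in X\}, \]
which is a graph over each factor. The divisor of $f_\sigma$ on $S$ is thus
\[ \Gamma_{\sigma x} - \Gamma_x - E \times \{\sigma x\} + E \times \{x\}
   + v(f_\sigma) \times X. \]
On the other generic fiber $E_{L(X)}$, the curve $\Gamma_z$ cuts out the
point $\xi - z$, while $E \times \{z\}$ does not meet this fiber. So the
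divisor of $f_\sigma$ on $E_{L(X)}$ is
\[ [\xi - \sigma x] - [\xi - x] + v(f_\sigma)_{L(X)}. \]
By Abel's theorem its sum is $0$, which says that
$(x - \sigma x) + \lambda(f_\sigma) = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\lambda_*$ be the map induced by $\lambda$ on $H^1(G, -)$. Its source
is $\Br(X_K/K)$ by Lemma~\ref{relbr}, and its image contains $\gamma$ by
Lemma~\ref{cocycle}. A class coming from $\Br(X/k)$ is represented by
functions in $L(X)^*$, and $v$ vanishes on such functions.
\end{proof}

\begin{Rem}
The Brauer class which we have found is that of the crossed product algebra
$(L(E)/K, G, c)$, where
$c(\sigma,\tau) = f_\sigma\, \sigma(f_\tau)/f_{\sigma\tau} \in L(E)^*$.
Since it maps to $\gamma$, its order is divisible by $\per(X)$.
\end{Rem}

\section{Applications} \label{applications}

\subsection{The elementary obstruction}

Let $K^s$ be a separable closure of $K$. The elementary obstruction of
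$X_K$, introduced in \cite{CTS}, is said to vanish if the inclusion
$(K^s)^* \subset K^s(X)^*$ has a $\Gal(K^s/K)$-equivariant retraction. The
following is deduced just as in \cite[Corollary~4.10]{CK}.

\begin{cor}
If $X(k) = \emptyset$, then the elementary obstruction of $X_K$ does not
vanish.
\end{cor}

\begin{proof}
A retraction would make the map
\[ \Br(K) = H^2\big(K, (K^s)^*\big) \to H^2\big(K, K^s(X)^*\big)
   \subset \Br(K(X)) \]
injective. Its kernel is $\Br(X_K/K)$, which is nonzero by
Theorem~\ref{main}.
\end{proof}

\subsection{Infinite relative Brauer groups}

Following \cite[Theorem 4.12]{CK}, we iterate the passage from $k$ to
$k(E)$. Set $K_0 = k$ and $K_{i+1} = K_i(E)$, and let $F = \bigcup_i K_i$.

\begin{thm}
If $X(k) = \emptyset$, then $\Br(X_F/F)$ is infinite. More precisely, for
every prime $\ell$ dividing $\per(X)$, it contains an infinite direct sum
of copies of $\bZ/\ell$.
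\end{thm}

\begin{proof}
By Corollary~\ref{injective}, the curve $X$ has the same period over every
$K_i$, and the maps $\Br(K_i) \to \Br(K_{i+1})$ are injective. An algebra
over $K_i$ which is split by $F$ is split by some $K_j$, so each $\Br(K_i)$
injects into $\Br(F)$. The $\ell$-primary parts $B_i$ of the groups
$\Br(X_{K_i}/K_i)$ thus form an increasing chain in $\Br(X_F/F)$.

Apply Theorem~\ref{main} over the ground field $K_i$. The map $\lambda_*$
vanishes on $B_i$. It does not vanish on $B_{i+1}$, because its source is a
torsion group and its image contains an element of order $\per(X)$. Hence
the chain is strictly increasing, and its union $B$ is infinite. Every
class in $B$ is split by the compositum $LF$, and so is killed by $[L:k]$.
An infinite abelian $\ell$-group of bounded exponent has infinite
$\ell$-torsion, which gives the result.
\end{proof}

\appendix

\section{Specialization at the origin}

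We record the case of Nishimura's lemma \cite{Nish} which was used above.

\begin{Lem} \label{specialize}
A projective $k$-variety $Y$ with a $k(E)$-point has a $k$-point.
\end{Lem}

\begin{proof}
A $k(E)$-point is a rational map from $E$ to $Y$. It extends to a morphism
because $E$ is a smooth curve and $Y$ is projective, and we take its value
at $0$.
\end{proof}

\begin{cor} \label{injective}
The maps $\Br(k) \to \Br(k(E))$ and $H^1(k,E) \to H^1(k(E),E)$ are
injective.
\end{cor}

\begin{proof}
A central simple algebra is split exactly when its Severi--Brauer variety
has a rational point \cite[\S\S 5.1--5.2]{GS}, and a principal homogeneous
space is trivial exactly when it has a rational point. Apply
Lemma~\ref{specialize} to these varieties.
\end{proof}

\end{document}
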